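\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{On equivalence and separability of St\"{a}ckel-related systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for two arbitrary Liouville
integrable systems to be connected, near a regular level, by a single
$k$-parameter St\"{a}ckel transform. In particular, any two systems that share
a regular level are connected in this way, whether they are separable or not.
We then show that for transforms linear in the parameters separability can be
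deduced instead of assumed. If there are at least three parameters, and a
projective curve built from the first derivatives of the Hamiltonians at one
point consists of $n$ disjoint real lines, then near this point both systems
are generalized St\"{a}ckel systems with common separation coordinates. Other
disconnected curves lead to separation in blocks. When the parameters multiply
potentials, a similar theorem holds with two parameters. Examples show the
role of the assumptions.
\end{abstract}

Keywords and phrases: Liouville integrable systems, St\"{a}ckel transform,
reciprocal transformation, separation of variables, Lagrangian submanifolds

\section{Introduction}

By exchanging coupling constants with values of Hamiltonians one turns a
Liouville integrable system into another one. For one constant this operation,
the St\"{a}ckel transform, goes back to \cite{HGDR,BKM86}. Its version with
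several constants, which may enter nonlinearly, is due to Sergyeyev and
B\l aszak \cite{SB}. The two systems always have a common level surface, and on
it their solutions differ by a reciprocal transformation of times. Tsiganov
\cite{Ts} proposed to regard related systems as different parametrizations of
one Lagrangian submanifold.

B\l aszak and Marciniak \cite{BM} asked which systems can be connected by one
transform. They proved that the systems with $n$ degrees of freedom given by
the separation curves
\begin{equation}
\sigma_{1}(\lambda)+\sum_{j=1}^{n}H_{j}\lambda^{\gamma_{j}}=f_{1}(\lambda)\mu^{2},
\qquad
\sigma_{2}(\lambda)+\sum_{j=1}^{n}\widetilde{H}_{j}\lambda^{\delta_{j}}=f_{2}(\lambda)\mu^{2}
\label{curves}
\end{equation}
are connected by an explicit transform, linear in $n$ parameters, whenever
\begin{equation}
f_{2}\sigma_{1}=f_{1}\sigma_{2}. \label{war}
\end{equation}
Later they transformed Lax equations \cite{BMLax} and treated arbitrary plane
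curves with $2n$ parameters \cite{BM24}. These equivalence results are
sufficient conditions, and they start from systems already given by separation
relations in the same coordinates.

In this paper we drop the assumption of separability. In Section 3 we decide,
for arbitrary Liouville integrable systems and any number of parameters, when
a transform exists near a regular level. In Section 4 we show that (\ref{war})
is also necessary. Sections 5 and 6 contain our main results, which are
converses of the theorem of \cite{BM}: under an open condition imposed at a
single point, every transform linear in the parameters comes from separation
relations and is given by the formulas of \cite{BM} with general St\"{a}ckel
matrices. Four examples close the paper. They also mark what we do not
classify, namely general singular levels and linear families that do not split.

Intrinsic criteria of separability have a long history. For integrals quadratic
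in momenta one assumes that they are simultaneously diagonal on an open set
\cite{Eis,KM,AM}. The case of commuting non-diagonal Killing tensors was
recently solved in \cite{BKM26}. For general Hamiltonians one assumes an
additional tensor field with vanishing Nijenhuis or Haantjes torsion
\cite{FP,RTT}. Theorem \ref{main} below needs no cotangent structure, no
restriction on the form of the Hamiltonians and no differential condition other
than involutivity.

\section{Multiparameter St\"{a}ckel transform}

Let $M$ be a $2n$-dimensional manifold with a nondegenerate Poisson tensor
$\Pi$. All functions are smooth. By a \emph{system} we mean a column
$H=(H_{1},\ldots,H_{n})^{T}$ of functions in involution. A \emph{family} is a
column $h(x,\alpha)$, $\alpha=(\alpha_{1},\ldots,\alpha_{k})^{T}$, which is a
system for each $\alpha$. For $k\leq n$ we write $c=(c^{\prime},c^{\prime\prime})$,
where $c^{\prime}$ consists of the first $k$ entries of a column $c$. If
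$\det(\partial h^{\prime}/\partial\alpha)\neq0$, the St\"{a}ckel transform
$\widetilde{h}(x,\widetilde{\alpha})$ of $h$ is defined by
\begin{equation}
h^{\prime}(x,\widetilde{h}^{\prime})=\widetilde{\alpha},\qquad
\widetilde{h}^{\prime\prime}=h^{\prime\prime}(x,\widetilde{h}^{\prime}),
\label{st}
\end{equation}
and it is again a family \cite{SB,BM}. Two systems without parameters are
compared by fixing the values of $\alpha$ and $\widetilde{\alpha}$. After
shifts by constants we can take these values to be zero.

\begin{definition}
Let $H=0$ on a set $L\subset M$. The systems $H$ and $\widetilde{H}$ are
$k$-related along $L$ if there is a family $h$, defined near $L\times\{0\}$ and
with $\det(\partial h^{\prime}/\partial\alpha)\neq0$, such that $h(x,0)=H(x)$
and $\widetilde{h}(x,0)=\widetilde{H}(x)$ near $L$. Here $\widetilde{h}$ is the
solution of (\ref{st}) that vanishes on $L\times\{0\}$.
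\end{definition}

Differentiation of (\ref{st}) gives $dH=A\,d\widetilde{H}$ at the points of
$L$. The first $k$ columns of the invertible matrix $A$ form
$-\partial h/\partial\alpha$ and the others are those of the unit matrix. The
multi-time solutions of the two systems on $L$ are then related by the
reciprocal transformation \cite{SB,BM}
\begin{equation}
d\widetilde{t}=A^{T}dt. \label{recip}
\end{equation}

\section{St\"{a}ckel equivalence of Liouville integrable systems}

We call $L$ a \emph{regular level} of $H$ if it is a nonempty open part of the
set $H=0$ and $dH$ has rank $n$ on it. It is then a Lagrangian submanifold, for
instance a whole Liouville torus.

\begin{theorem}
\label{level}Let $L$ be a regular level of $H$. A system $\widetilde{H}$ is
$k$-related to $H$ along $L$ if and only if $L$ is a regular level of
$\widetilde{H}$ and, near $L$,
\begin{equation}
\{H^{\prime}=0\}=\{\widetilde{H}^{\prime}=0\}\quad\text{and}\quad
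H^{\prime\prime}=\widetilde{H}^{\prime\prime}\text{ on this set.} \label{common}
\end{equation}
In particular, $H$ and $\widetilde{H}$ are $n$-related along $L$ if and only if
$L$ is a regular level of both.
\end{theorem}

It was observed in \cite{SB} that a family and its transform have a common
complete integral. The proof consists in building such an integral from the two
given systems.

\medskip

\begin{proof}
The equations $h^{\prime}(x,\alpha)=\widetilde{\alpha}$ and
$\widetilde{h}^{\prime}(x,\widetilde{\alpha})=\alpha$ are equivalent. For
$\alpha=\widetilde{\alpha}=0$ this and (\ref{st}) give (\ref{common}), while
$dH=A\,d\widetilde{H}$ gives the regularity.

For the converse we use Weinstein's theorem \cite{W}: a neighbourhood of a
Lagrangian submanifold $L$ is symplectomorphic to a neighbourhood of the zero
section of $T^{\ast}L$, by a map equal to the identity on $L$. Write $x=(q,p)$
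with $p\in T_{q}^{\ast}L$. Since $\ker dH=TL$ on $L$, the equation $H(q,p)=c$
has a solution $p=\beta_{c}(q)$ with $\beta_{0}=0$, defined for $(q,c)$ near
$L\times\{0\}$. Each one-form $\beta_{c}$ is closed, as its graph is
Lagrangian. Define $\widetilde{\beta}_{c}$ from $\widetilde{H}$ in the same
way. Condition (\ref{common}) says that
$\beta_{(0,c^{\prime\prime})}=\widetilde{\beta}_{(0,c^{\prime\prime})}$. Hence
the closed forms
\[
\beta_{c,\alpha}=\beta_{(c^{\prime},c^{\prime\prime})}
+\widetilde{\beta}_{(\alpha,c^{\prime\prime})}-\beta_{(0,c^{\prime\prime})}
\]
satisfy
\[
\beta_{c,0}=\beta_{c},\qquad
\beta_{(0,c^{\prime\prime}),\alpha}=\widetilde{\beta}_{(\alpha,c^{\prime\prime})}.
\]
By the first identity and the implicit function theorem, the equation
$p=\beta_{c,\alpha}(q)$ has a solution $c=h(x,\alpha)$ with $h(x,0)=H$. For
fixed $\alpha$ the levels of $h$ are graphs of closed forms, so $h$ is a
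family. By the second identity the same equation has a solution
$(\alpha,c^{\prime\prime})=\widetilde{h}(x,c^{\prime})$ with
$\widetilde{h}(x,0)=\widetilde{H}$. Both solutions describe one set, so
(\ref{st}) holds with $\widetilde{\alpha}=c^{\prime}$. Differentiating the
first equation of (\ref{st}) in $\widetilde{\alpha}$ we see that
$\partial h^{\prime}/\partial\alpha$ is invertible. Finally, for $k=n$
condition (\ref{common}) holds automatically, because near $L$ both sets
equal $L$.
\end{proof}

\medskip

Thus all systems with a given regular level form one class, and any two of them
are connected by a single transform. The matrix in (\ref{recip}) is read off
from $dH=A\,d\widetilde{H}$ without knowing the family. Since any two Liouville
tori of the same dimension have symplectomorphic neighbourhoods, we also obtain
the following.

\begin{corollary}
Take any two Liouville integrable systems with $n$ degrees of freedom and a
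Liouville torus of each. Up to additive constants and a symplectomorphism
between neighbourhoods of the tori, the systems are connected by a single
$n$-parameter St\"{a}ckel transform.
\end{corollary}

\section{Generalized St\"{a}ckel systems}

The family constructed above is in general nonlinear in $\alpha$. The families
used in \cite{BM} are \emph{linear}, that is, of the form
\begin{equation}
h=H^{(0)}+\sum_{a=1}^{k}\alpha_{a}H^{(a)},\qquad H^{(0)}=H. \label{lin}
\end{equation}
The restriction $k\leq n$ will be needed only when we perform the transform.

\begin{definition}
The family (\ref{lin}) splits into $m$ blocks near a point if there are Darboux
coordinates, divided into groups $x_{i}=(\lambda_{i},\mu_{i})$ of $n_{i}\geq1$
conjugate pairs, such that
\begin{equation}
S_{i}(x_{i})h+T_{i}(x_{i})\alpha=U_{i}(x_{i}),\qquad i=1,\ldots,m. \label{sep}
\end{equation}
Here $S_{i},T_{i},U_{i}$ have $n_{i}$ rows, and the $n\times n$ matrix $S$ with
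the block rows $S_{i}$ is invertible. If $m=n$ we speak of a St\"{a}ckel family.
\end{definition}

The coordinates are not allowed to depend on $\alpha$. For $m=n$ the relations
(\ref{sep}) define functions in involution for any data, and the resulting
systems are known as generalized St\"{a}ckel systems \cite{Skl,BM24}. For
related notions of separation in blocks see \cite{CR,RTT}.

Let $T$ and $U$ have the block rows $T_{i}$ and $U_{i}$. The transform of
(\ref{sep}) replaces $h^{\prime},h^{\prime\prime},\alpha$ by
$\widetilde{\alpha},\widetilde{h}^{\prime\prime},\widetilde{h}^{\prime}$. It
therefore interchanges $T$ with the first $k$ columns of $S$, and the new
matrix is $\widetilde{S}=SA$. So $\widetilde{h}$ splits in the same
coordinates. For $k=n$ we get
\begin{equation}
\widetilde{h}=T^{-1}S(H-\widetilde{\alpha}),\qquad
d\widetilde{t}=(S^{-1}T)^{T}dt. \label{explicit}
\end{equation}
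The main theorem of \cite{BM} is the case $S_{ij}=\lambda_{i}^{\gamma_{j}}$,
$T_{ij}=\lambda_{i}^{\delta_{j}}/R(\lambda_{i})$,
$U_{i}=f(\lambda_{i})\mu_{i}^{2}-\sigma(\lambda_{i})$ of these formulas.

For separable systems the equivalence problem can be solved at singular levels
too. The sufficiency part below is the argument of \cite{BM}.

\begin{proposition}
\label{nec}Let $SH=U$ and $\widetilde{S}\widetilde{H}=\widetilde{U}$ be
generalized St\"{a}ckel systems in the same coordinates, and let $H(x_{0})=0$.
They are $n$-related along $\{x_{0}\}$ if and only if
$\widetilde{U}_{i}=R_{i}U_{i}$ near $x_{0}$ for some nonvanishing functions
$R_{i}(\lambda_{i},\mu_{i})$. The family can then be chosen linear. For the
systems (\ref{curves}), with $f_{1},f_{2},\sigma_{1},\sigma_{2}$ analytic and
$f_{1}f_{2}\neq0$ at the coordinates of $x_{0}$, this condition is equivalent
to (\ref{war}).
\end{proposition}

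\begin{proof}
Given $R_{i}$, take $T_{i}=\widetilde{S}_{i}/R_{i}$ in (\ref{sep}). Conversely,
$h(x,\widetilde{H})=0$ implies $H=B\widetilde{H}$, where
$B=-\int_{0}^{1}\partial_{\alpha}h(x,s\widetilde{H})\,ds$ is invertible near
$x_{0}$. Thus $U$ and $\widetilde{U}$ differ by an invertible matrix. Freeze
all pairs but the $i$-th at their values at $x_{0}$. Then
$U_{j}=\widetilde{U}_{j}=0$ for $j\neq i$, so $\widetilde{U}_{i}=R_{i}U_{i}$
and $U_{i}=r_{i}\widetilde{U}_{i}$ with functions $R_{i},r_{i}$ of the $i$-th
pair. If $R_{i}(x_{0})=0$, then $(1-r_{i}R_{i})U_{i}=0$ gives
$U_{i}=\widetilde{U}_{i}=0$ and we can replace $R_{i}$ by $1$.

For (\ref{curves}), condition (\ref{war}) allows $R_{i}=f_{2}/f_{1}$.
Conversely, the existence of $R_{i}$ implies that
$\sigma_{1}/f_{1}-\sigma_{2}/f_{2}$ is a smooth multiple of
$\mu^{2}-\sigma_{1}/f_{1}$ near a zero $(\lambda^{0},\mu^{0})$ of the latter.
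If $\mu^{0}\neq0$, the zero set is a graph over the $\lambda$-axis and
(\ref{war}) follows. If $\mu^{0}=0$, consider the lowest power of
$\lambda-\lambda^{0}$ in the Taylor series of this multiple. Its coefficient
would be divisible by $\mu^{2}$ and independent of $\mu$. So the series is
zero, and (\ref{war}) follows by analyticity.
\end{proof}

\section{Separability of linear St\"{a}ckel transforms}

We come to the main question: does a linear family have to be of the form
(\ref{sep})? Put
\[
h(v)=\sum_{a=0}^{k}v_{a}H^{(a)},\qquad v=(v_{0},v_{1},w)\in\mathbb{C}^{k+1},
\quad w=(v_{2},\ldots,v_{k}).
\]
For columns $F,G$ let $\{F,G\}$ be the matrix with the entries
$\{F_{i},G_{j}\}$. The matrix $\{h(v),h(v)\}$ is a quadratic form in $v$, so it
vanishes for all $v$. The relations (\ref{sep}) say that every $S_{i}H^{(a)}$
depends on $x_{i}$ only. This property is preserved by invertible real linear
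changes of $v$, and all assumptions below may be checked after such a change.

Assume that the $2n$ functions
\begin{equation}
y=H^{(0)},\quad z=H^{(1)}\quad\text{are local coordinates at }x_{0}. \label{yz}
\end{equation}
Then $\{y,y\}=\{z,z\}=0$, and the matrix $g=\{y,z\}$ is invertible. It is
symmetric, since $\{y,z\}+\{z,y\}=0$. Write
\begin{equation}
dh(v)=(v_{0}+P(w))\,dy+(v_{1}+Q(w))\,dz, \label{PQ}
\end{equation}
where $P(w)=\sum_{a\geq2}v_{a}P_{a}$ and $Q(w)=\sum_{a\geq2}v_{a}Q_{a}$, with
$P_{a}=\partial H^{(a)}/\partial y$ and $Q_{a}=\partial H^{(a)}/\partial z$.
Involutivity reads $(v_{0}+P)g(v_{1}+Q)^{T}=(v_{1}+Q)g(v_{0}+P)^{T}$. Comparing
coefficients in $v_{0},v_{1}$ we find
\begin{equation}
P(w)g=gP(w)^{T},\qquad Q(w)g=gQ(w)^{T},\qquad\lbrack P(w),Q(w)]=0. \label{alg}
\end{equation}
Matrices taken at different $w$ need not commute.

\begin{remark}
\label{necessary}Suppose that (\ref{sep}) holds. Then the entries of
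$S_{i}\,dh(v)$ are combinations of those of $dx_{i}$. By (\ref{yz}) the
$2n_{i}$ forms $S_{i}\,dy,S_{i}\,dz$ are a basis of the span of $dx_{i}$. Hence
the row space of $S_{i}$ is invariant under all $P(w)$ and $Q(w)$, and $dS_{i}$
vanishes on the common kernel of $S_{i}\,dy$ and $S_{i}\,dz$.
\end{remark}

Let us reverse this remark. We call smooth real nonzero $n\times n$ matrices
$\pi_{1},\ldots,\pi_{m}$ \emph{admissible projectors} if
\[
\pi_{i}\pi_{j}=\delta_{ij}\pi_{i},\quad\sum_{i}\pi_{i}=I,\quad
\pi_{i}g=g\pi_{i}^{T},\quad[\pi_{i},P(w)]=[\pi_{i},Q(w)]=0\ \text{ for all }w.
\]
Given such projectors, let $n_{i}$ be the rank of $\pi_{i}$, and let $S_{i}$ be
a smooth matrix whose rows are a basis of the row space of $\pi_{i}$. Put
\[
\theta_{i}=S_{i}\,dy,\qquad\phi_{i}=S_{i}\,dz,\qquad
\mathcal{K}_{i}=\ker\theta_{i}\cap\ker\phi_{i}\subset TM.
\]
Then $S_{i}P(w)=P^{i}(w)S_{i}$ and $S_{i}Q(w)=Q^{i}(w)S_{i}$ for commuting
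$n_{i}\times n_{i}$ matrices $P^{i}(w),Q^{i}(w)$, and
\begin{equation}
S_{i}\,dh(v)=(v_{0}+P^{i}(w))\theta_{i}+(v_{1}+Q^{i}(w))\phi_{i}. \label{block}
\end{equation}

\begin{lemma}
\label{rows}Let $\pi_{1},\ldots,\pi_{m}$ be admissible projectors near $x_{0}$.
Suppose that, for every $i$ and $\xi\in\mathcal{K}_{i}$, the rows of
$dS_{i}(\xi)$ lie in the row space of $S_{i}$. Then the family splits into $m$
blocks near $x_{0}$.
\end{lemma}

\begin{proof}
The assumption does not depend on the choice of the basis $S_{i}$. Normalize
$S_{i}$ so that $n_{i}$ of its columns form the unit matrix. Then $dS_{i}=0$ on
$\mathcal{K}_{i}$. By (\ref{block}), also
$d(S_{i}H^{(a)})=dS_{i}\,H^{(a)}+S_{i}\,dH^{(a)}$ vanishes on
$\mathcal{K}_{i}$. This formula for $a=0,1$ shows that the differentials of the
entries of $S_{i}$, $S_{i}y$, $S_{i}z$ span the same space as
$\theta_{i},\phi_{i}$. Choose $2n_{i}$ of these entries with independent
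differentials and call them $x_{i}$. Then $(x_{1},\ldots,x_{m})$ are
coordinates, and $S_{i}$ and all $S_{i}H^{(a)}$ depend on $x_{i}$ only.

For $i\neq j$ we have
$S_{i}gS_{j}^{T}=S_{i}\pi_{i}g\pi_{j}^{T}S_{j}^{T}=S_{i}\pi_{i}\pi_{j}gS_{j}^{T}=0$,
so $\{x_{i},x_{j}\}=0$. Hence the Hamiltonian vector fields of all $x_{j}$,
$j\neq i$, span $\mathcal{K}_{i}$. By the Jacobi identity they annihilate
$\{x_{i},x_{i}\}$, which thus depends on $x_{i}$ only. It remains to apply the
Darboux theorem in each group.
\end{proof}

\medskip

The use of normalized eigenvectors as separated functions is borrowed from the
bi-Hamiltonian theory \cite{FP}. We will now show that both the projectors and
the differential condition in Lemma \ref{rows} follow from a condition at one
point. For $k\geq3$ define the \emph{critical curve} of the family at $x_{0}$ by
\[
D=\Big\{[v_{0}:v_{1}:v_{2}:v_{3}]\in\mathbb{CP}^{3}:\ \operatorname{rank}
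\sum_{a=0}^{3}v_{a}\,dH^{(a)}(x_{0})<n\Big\}.
\]
Recall that the joint eigenvalues of two commuting matrices are the pairs of
diagonal entries in a common triangular form, or equivalently the pairs of
eigenvalues on common left eigenvectors. So by (\ref{PQ}) and (\ref{alg})
\begin{equation}
\operatorname{rank}dh(v)<n\iff(-v_{0},-v_{1})\text{ is a joint eigenvalue of }
P(w),Q(w). \label{joint}
\end{equation}
In particular $w\neq0$ for every nonzero $v$ with this property.

For a St\"{a}ckel family we have
$S_{i}\,dh(v)=\ell_{i}(v)\,d\lambda_{i}+\widehat{\ell}_{i}(v)\,d\mu_{i}$ with
linear forms $\ell_{i},\widehat{\ell}_{i}$, so $D$ is the union of the $n$ real
lines $\ell_{i}=\widehat{\ell}_{i}=0$. The coefficients of these forms can be
changed at will by changing the first derivatives of $U_{i}$ and $T_{i}$. For
generic data in (\ref{sep}) the lines are therefore pairwise disjoint. Our main
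theorem contains the converse.

\begin{theorem}
\label{main}Let (\ref{lin}) be a linear family with $k\geq3$ satisfying
(\ref{yz}). Suppose that its critical curve at $x_{0}$ is a disjoint union of
$m$ nonempty closed sets $D_{1},\ldots,D_{m}$, each invariant under complex
conjugation. Then the whole $k$-parameter family splits into $m$ blocks near
$x_{0}$. In particular, if $D$ consists of $n$ disjoint real lines, then $h$ is
a St\"{a}ckel family near $x_{0}$.
\end{theorem}

Note that the assumptions involve only the differentials of
$H^{(0)},\ldots,H^{(3)}$ at the point $x_{0}$.

\medskip

\begin{proof}
We first construct the projectors. For
$\omega=(\omega_{2},\omega_{3})\in\mathbb{C}^{2}$ and $u\in\mathbb{C}^{k-3}$ put
$w(\omega,u)=(\omega_{2},\omega_{3},\omega_{3}u)$. Let $D(x,u)$ be the set of
$[v_{0}:v_{1}:\omega]\in\mathbb{CP}^{3}$ for which
$dh(v_{0},v_{1},w(\omega,u))$ has rank less than $n$ at $x$. Thus
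$D(x_{0},0)=D$. Choose disjoint open sets $O_{i}\supset D_{i}$ invariant under
conjugation. The complement of their union is compact, so
$D(x,u)\subset\bigcup O_{i}$ for all $(x,u)$ near $(x_{0},0)$.

For such $(x,u)$ and $\omega\neq0$ consider the commuting pair $P,Q$ at the
point $x$ and at $w=w(\omega,u)$. Let $\pi_{i}(x,u,\omega)$ be the sum of the
spectral projectors belonging to the joint eigenvalues $(-v_{0},-v_{1})$ with
$[v_{0}:v_{1}:\omega]\in O_{i}$. By (\ref{joint}) these are complementary
projectors. Given $(x,u,\omega)$, choose $\varepsilon$ so that different joint
eigenvalues give different eigenvalues of $P+\varepsilon Q$. For nearby
arguments every joint eigenvalue is close to one of the original ones, and so
corresponds to the same $O_{i}$. Hence, locally,
\[
\pi_{i}=\frac{1}{2\pi\sqrt{-1}}\oint(s-P-\varepsilon Q)^{-1}ds
\]
over a fixed union of small circles. Thus $\pi_{i}$ is smooth in all arguments
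and holomorphic in $\omega$. At each point it is a polynomial in
$P+\varepsilon Q$, so $\pi_{i}g=g\pi_{i}^{T}$ by (\ref{alg}).

Rescaling of $\omega$ does not change $\pi_{i}$. It is therefore a holomorphic
function on $\mathbb{CP}^{1}$, and so it does not depend on $\omega$. (Liouville's
theorem is applied to eigenprojections in the same way in the proof of the
Motzkin--Taussky theorem in \cite{Kato}.) Taking $\omega=(1,0)$ we see that
$\pi_{i}$ does not depend on $u$ either, and that it is real. So $\pi_{i}(x)$
commutes with $P(w)$ and $Q(w)$ for all $w=w(\omega,u)$, and these vectors span
$\mathbb{C}^{k-1}$. Finally $\pi_{i}\neq0$, since $D_{i}$ is nonempty. The
projectors are admissible.

It remains to check the condition of Lemma \ref{rows}. Fix $i$, denote the
$i$-th block by the index $1$ and the union of the other blocks by the index
$2$. Write $dS_{1}=\Gamma_{0}S_{1}+\Gamma S_{2}$ with matrices of one-forms
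$\Gamma_{0},\Gamma$. We must show that $\Gamma=0$ on
$\mathcal{K}=\mathcal{K}_{i}$. Let $\equiv$ denote equality of forms after
restriction to $\mathcal{K}$. By (\ref{block}),
\[
d(S_{1}\,dh(v))=dS_{1}\wedge dh(v)\equiv\Gamma\wedge S_{2}\,dh(v).
\]
In particular $d\theta_{1}\equiv\Gamma\wedge\theta_{2}$ and
$d\phi_{1}\equiv\Gamma\wedge\phi_{2}$. For $v=(0,0,w)$ formula (\ref{block})
also gives $d(S_{1}\,dh(v))\equiv P^{1}d\theta_{1}+Q^{1}d\phi_{1}$. Therefore
\begin{equation}
(\Gamma P^{2}-P^{1}\Gamma)\wedge\theta_{2}+(\Gamma Q^{2}-Q^{1}\Gamma)\wedge\phi_{2}\equiv0,
\label{key}
\end{equation}
where the upper indices label the blocks.

Fix a point $x$ near $x_{0}$ and take $w=w(\omega,0)$ with $\omega\neq0$.
Identify a vector of the complexified space $\mathcal{K}_{x}$ with the pair
$(\xi,\zeta)$ of the values of $\theta_{2},\phi_{2}$ on it. Write
\[
\Gamma(\xi,\zeta)\eta=X(\xi,\eta)+Y(\zeta,\eta),
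\]
where $X,Y:\mathbb{C}^{n-n_{i}}\times\mathbb{C}^{n-n_{i}}\rightarrow\mathbb{C}^{n_{i}}$
are bilinear and independent of $\omega$. On the space of such bilinear maps
define the operators
\[
(\mathsf{a}Z)(\xi,\eta)=Z(P^{2}\xi,\eta)-P^{1}Z(\xi,\eta),\qquad
(\mathsf{a}^{\prime}Z)(\xi,\eta)=Z(\xi,P^{2}\eta)-P^{1}Z(\xi,\eta),
\]
and define $\mathsf{b},\mathsf{b}^{\prime}$ likewise with $Q$ in place of $P$.
These four operators commute and are linear in $\omega$. If $\tau$ interchanges
the two arguments, then $\tau\mathsf{a}^{\prime}=\mathsf{a}\tau$ and
$\tau\mathsf{b}^{\prime}=\mathsf{b}\tau$. Evaluating (\ref{key}) on vectors of
the types $(\xi,0)$ and $(0,\zeta)$, we find that $\mathsf{a}^{\prime}X$ and
$\mathsf{b}^{\prime}Y$ are symmetric and that
$\mathsf{b}^{\prime}X=\tau\mathsf{a}^{\prime}Y$. In other words,
\[
\mathsf{a}^{\prime}X=\mathsf{a}\tau X,\qquad
\mathsf{b}^{\prime}Y=\mathsf{b}\tau Y,\qquad
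\mathsf{b}^{\prime}X=\mathsf{a}\tau Y,\qquad
\mathsf{a}^{\prime}Y=\mathsf{b}\tau X.
\]
It follows that both $\mathsf{a}^{\prime}$ and $\mathsf{b}^{\prime}$ annihilate
$\mathsf{b}X-\mathsf{a}Y$.

Since the sets $O_{j}$ are disjoint, the pairs $(P^{1},Q^{1})$ and
$(P^{2},Q^{2})$ have no joint eigenvalue in common. So for a suitable
$\varepsilon$ the matrices $P^{1}+\varepsilon Q^{1}$ and
$P^{2}+\varepsilon Q^{2}$ have disjoint spectra. Then
$\mathsf{a}+\varepsilon\mathsf{b}$ and
$\mathsf{a}^{\prime}+\varepsilon\mathsf{b}^{\prime}$ are invertible, and hence
$\mathsf{b}X=\mathsf{a}Y$. Consequently
$Z=(\mathsf{a}+\varepsilon\mathsf{b})^{-1}(X+\varepsilon Y)$ solves
\[
\mathsf{a}Z=X,\qquad\mathsf{b}Z=Y,
\]
and it is the only solution. Thus $Z(\omega)$ is well defined and holomorphic
on $\mathbb{C}^{2}\setminus\{0\}$, and homogeneous of degree $-1$. The product
$\omega_{2}Z(\omega)$ is a holomorphic function on $\mathbb{CP}^{1}$ with a
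zero, so $Z=0$. We conclude that $X=Y=0$, and Lemma \ref{rows} applies.
\end{proof}

\medskip

The proof is constructive. The matrix $S$ is found by linear algebra from the
pair $P_{2},Q_{2}$, and the variables of each block are among the entries of
$S_{i}$, $S_{i}H^{(0)}$, $S_{i}H^{(1)}$. For transforms we obtain the announced
converse.

\begin{corollary}
\label{conv}Let $H$ and $\widetilde{H}$ be connected by the St\"{a}ckel
transform of a linear family satisfying the assumptions of Theorem \ref{main}
with $m=n$. Then near $x_{0}$ both are generalized St\"{a}ckel systems in the
same coordinates, and the transform is an interchange of columns in
(\ref{sep}). For $k=n$ it is given by (\ref{explicit}). Moreover, every linear
family whose differentials $dH^{(0)},\ldots,dH^{(3)}$ at $x_{0}$ are
sufficiently close to the given ones is also a St\"{a}ckel family near $x_{0}$.
\end{corollary}

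\begin{proof}
The first part follows from Theorem \ref{main} and Section 4. The critical
curve of a nearby family lies in $\bigcup O_{i}$, by the compactness argument
above. It meets each $O_{i}$, since the contour integral for $\pi_{i}$ changes
continuously and so stays nonzero. Hence Theorem \ref{main} applies to it with
$m=n$.
\end{proof}

\begin{remark}
The same proofs work for holomorphic families, with no reality conditions. On a
connected complex manifold, $n$ disjoint lines at one point then imply
separability near every point outside a proper analytic subset. Indeed, all
$P_{a},Q_{a}$ commute near $x_{0}$, and hence on the connected set
$\det g\neq0$. There $D$ is a union of $n$ lines, given by the diagonal entries
$p_{ai},q_{ai}$ of a common triangular form. The $i$-th and $j$-th lines are
disjoint if and only if
\[
\Delta_{ij}=(p_{2i}-p_{2j})(q_{3i}-q_{3j})-(p_{3i}-p_{3j})(q_{2i}-q_{2j})\neq0.
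\]
The product $\prod_{i\neq j}\Delta_{ij}$ is a coefficient of the characteristic
polynomial of
$\operatorname{ad}P_{2}\operatorname{ad}Q_{3}-\operatorname{ad}P_{3}\operatorname{ad}Q_{2}$.
It is thus a meromorphic function, and it is nonzero at $x_{0}$.
\end{remark}

\section{St\"{a}ckel transforms generated by potentials}

In \cite{BM} the parameters multiply functions of positions only. All $n$ lines
then lie in the plane $v_{0}=0$ and intersect, so this case needs its own
argument. Let $(q,p)$ be canonical coordinates on a cotangent bundle, with
$\{q_{i},p_{j}\}=\delta_{ij}$, and consider a family
\begin{equation}
h=H(q,p)+\sum_{a=1}^{k}\alpha_{a}V^{(a)}(q),\qquad k\geq2, \label{pot}
\end{equation}
where $H$ depends on the momenta in an arbitrary way. Condition (\ref{yz}) means
that $\partial H/\partial p$ and $\partial V^{(1)}/\partial q$ are invertible
at $x_{0}$. We have $P=0$ and
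\[
Q_{a}=\frac{\partial V^{(a)}}{\partial q}
\Big(\frac{\partial V^{(1)}}{\partial q}\Big)^{-1}.
\]
Solve $H(q,p)=y$ for $p=p(q,y)$ and put
\[
\Psi_{jlrs}=\frac{\partial^{3}p_{j}}{\partial y_{l}\,\partial y_{r}\,\partial y_{s}}.
\]
We call $\Psi$ \emph{nondegenerate} if there is no $u\neq0$ with
$\sum_{l}\Psi_{jlrs}u_{l}=0$ for all $j,r,s$. This condition is open and is
preserved by point transformations.

\begin{theorem}
\label{mainpot}Let the family (\ref{pot}) satisfy (\ref{yz}), and let $\Psi$ be
nondegenerate at $x_{0}$. Suppose that the set of eigenvalues of $Q_{2}(x_{0})$
is divided into $m$ disjoint nonempty sets invariant under conjugation. Then
the family splits into $m$ blocks near $x_{0}$. The coordinates can be chosen
so that $\lambda=\lambda(q)$ and $S_{i},T_{i}$ depend on $\lambda_{i}$ only.
\end{theorem}

\begin{proof}
After a point transformation we have $z=V^{(1)}=q$. Then
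$G=\partial p/\partial y=-g^{-1}$ is symmetric, so $\Psi$ is a symmetric
four-linear form. The levels of $H$ are Lagrangian, so the matrix
$\partial p/\partial q$, taken at fixed $y$, is symmetric too. Hence
$\partial\Psi/\partial q$ is a symmetric five-linear form.

Let $\pi_{i}(q)$ be the spectral projectors of $Q_{2}$ belonging to the $m$
groups of eigenvalues. By (\ref{alg}), all $Q_{a}$ and $\pi_{i}$ are
self-adjoint with respect to $G$. They do not depend on $y$. Differentiating
twice in $y$, we see that each of them can be moved from any argument of $\Psi$
to any other. For two such operators $B,C$ we have, as in \cite{Har},
\[
\Psi(BCu_{1},u_{2},u_{3},u_{4})=\Psi(u_{1},Bu_{2},Cu_{3},u_{4})
=\Psi(CBu_{1},u_{2},u_{3},u_{4}).
\]
By nondegeneracy $BC=CB$, so the projectors are admissible.

Fix $i$ and put $\pi=\pi_{i}$, $\pi^{\prime}=I-\pi$. Let $E,E^{\prime}$ be
their images. The form $\Psi$ vanishes whenever one argument is in $E$ and
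another is in $E^{\prime}$. Differentiate the identity
$\Psi(\pi u_{1},\pi^{\prime}u_{2},u_{3},u_{4})=0$, with constant vectors
$u_{j}$, with respect to $q$ in a direction $\zeta$. With a dot denoting this
derivative,
\begin{equation}
\dot{\Psi}(\pi u_{1},\pi^{\prime}u_{2},u_{3},u_{4})
+\Psi(\dot{\pi}u_{1},\pi^{\prime}u_{2},u_{3},u_{4})
-\Psi(\pi u_{1},\dot{\pi}u_{2},u_{3},u_{4})=0. \label{five}
\end{equation}
For $u_{3}\in E$ and $u_{4}\in E^{\prime}$ the last two terms vanish. So the
symmetric form $\partial\Psi/\partial q$ vanishes whenever two arguments are in
$E$ and two are in $E^{\prime}$. Now take $\zeta\in E^{\prime}$ and
$u_{3},u_{4}\in E$. The first two terms of (\ref{five}) vanish, and hence so
does the third. Thus, for arbitrary vectors $u_{j}$,
\[
\Psi(u_{1},\pi\dot{\pi}u_{2},u_{3},u_{4})
=\Psi(\pi u_{1},\dot{\pi}u_{2},\pi u_{3},\pi u_{4})=0,
\]
which gives $\pi\dot{\pi}=0$ for $\zeta\in E^{\prime}$. Choose $S_{i}$
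depending on $q$ only. From $S_{i}=S_{i}\pi$ we get
$\dot{S}_{i}=\dot{S}_{i}\pi+S_{i}\pi\dot{\pi}=\dot{S}_{i}\pi$. The
$q$-component of any vector of $\mathcal{K}_{i}$ lies in
$\ker S_{i}=E^{\prime}$, so Lemma \ref{rows} applies.

In the proof of that lemma the entries of the normalized $S_{i}$ and of
$S_{i}V^{(a)}$ are now functions of $q$. Their differentials therefore lie in
the span of $\phi_{i}$, and they span it because
$\phi_{i}=d(S_{i}q)-dS_{i}\,q$. Take $n_{i}$ independent ones as $\lambda_{i}$.
They are in involution, so they can be completed to Darboux coordinates of the
$i$-th block.
\end{proof}

\medskip

For natural Hamiltonians, and for their analogues of higher degree, the
assumption on $\Psi$ holds automatically.

\begin{corollary}
\label{natural}Let the family (\ref{pot}) satisfy (\ref{yz}), with
$H=K(q,p)+V(q)$, where the entries of $K$ are homogeneous polynomials of degree
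$d\geq2$ in $p$. If $Q_{2}(x_{0})$ has $n$ distinct real eigenvalues, then a
local point transformation brings the family to the form
\begin{equation}
\sigma_{i}(\lambda_{i})+\sum_{j=1}^{n}S_{ij}(\lambda_{i})h_{j}
+\sum_{a=1}^{k}T_{ia}(\lambda_{i})\alpha_{a}=f_{i}(\lambda_{i})\mu_{i}^{d},
\qquad i=1,\ldots,n. \label{classical}
\end{equation}
\end{corollary}

\begin{proof}
The function $p(q,y)$ is locally homogeneous of degree $1/d$ in $e=y-V(q)$. By
Euler's identity $\Psi(\cdot,\cdot,e,e)=(1/d-1)(1/d-2)G$, so $\Psi$ is
nondegenerate. Take $\lambda$ and $S$ from Theorem \ref{mainpot}, and let $\mu$
be the cotangent momenta conjugate to $\lambda$. For $j\neq i$ the function
$U_{i}=S_{i}H$ commutes with $\lambda_{j}$ and with $U_{j}$. The first fact
gives $U_{i}=f_{i}(\lambda)\mu_{i}^{d}-\sigma_{i}(\lambda)$, where $f_{i}\neq0$
by (\ref{yz}). The second gives
\[
f_{j}\mu_{j}^{d-1}(\mu_{i}^{d}\,\partial_{j}f_{i}-\partial_{j}\sigma_{i})
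=f_{i}\mu_{i}^{d-1}(\mu_{j}^{d}\,\partial_{i}f_{j}-\partial_{i}\sigma_{j}).
\]
The four monomials in $\mu$ are distinct, so
$\partial_{j}f_{i}=\partial_{j}\sigma_{i}=0$.
\end{proof}

\medskip

For $d=2$ and $k=n$, (\ref{classical}) is the embedding chosen in \cite{BM},
with arbitrary functions of one variable as coefficients. Under the assumptions
of the corollary no other choice is possible. In the quadratic case the
self-adjointness of $Q_{2}$ makes the forms $K_{i}$ simultaneously diagonal,
which connects this special case with the criterion of \cite{KM,AM}.

\section{Examples}

Our first example is the family of Benenti type given by the curve
\[
v_{0}\sigma(\lambda)+v_{3}\lambda^{n+1}+v_{2}\lambda^{n}
+\sum_{j=1}^{n}h_{j}\lambda^{n-j}=(v_{0}+v_{1}\lambda)f(\lambda)\mu^{2}.
\]
Take a point with distinct $\lambda_{i}$ and with all
$f(\lambda_{i})\mu_{i}\neq0$. The functions $H^{(0)},H^{(2)}$ are coordinates
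there, so (\ref{yz}) holds after renumbering. The equation
$\widehat{\ell}_{i}=0$ reads $v_{0}+v_{1}\lambda_{i}=0$, so two lines can meet
only where $v_{0}=v_{1}=0$. There the left-hand side of the curve equals
\[
\Big(v_{3}\lambda+v_{2}+v_{3}\sum_{j}\lambda_{j}\Big)\prod_{j}(\lambda-\lambda_{j}),
\]
and $\ell_{i}=0$ becomes $v_{2}+v_{3}(\lambda_{i}+\sum_{j}\lambda_{j})=0$. This
cannot hold for two indices, so the lines are disjoint. By Theorem \ref{main},
every extension of this family by further linear parameters is a St\"{a}ckel
family, however the new terms depend on the momenta. The subfamily $v_{1}=0$
satisfies the assumptions of Corollary \ref{natural}, with the eigenvalues
$\lambda_{i}+\sum_{j}\lambda_{j}$.

The second example tests the assumptions of both splitting theorems. Let $n=2$,
$k\geq2$, $q\neq0$ and
\[
h=p+\sum_{a=1}^{k}\alpha_{a}|q|^{2a-2}q.
\]
This is a family, since the added terms are gradients. Here $y=p$, $z=q$,
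$P=0$, and $Q_{2}=|q|^{2}I+2qq^{T}$ has the eigenvalues $3|q|^{2}$ and
$|q|^{2}$. If $h$ were a St\"{a}ckel family, then by Remark \ref{necessary} one
row of $S$ would be proportional to $q^{T}$, and its direction would not change
as $q$ moves along a circle centred at the origin. This is false. For $k=2$ the
set of $v$ with $\operatorname{rank}dh(v)<2$ consists of two distinct real
points of $\mathbb{CP}^{2}$, so Theorem \ref{main} fails for two parameters.
For $k=3$ the curve $D$ consists of two distinct real lines with a common
point, so ``disjoint'' cannot be weakened to ``distinct''. Finally $\Psi=0$, so
the assumption on $\Psi$ cannot be omitted from Theorem \ref{mainpot}.

The third example shows that there are families of every size that do not
split. For distinct constants $b_{i}$ the functions
\[
h_{i}(v)=v_{0}p_{i}^{2}+v_{1}q_{i}^{2}+v_{2}q_{i}p_{i}
+v_{3}\sum_{j\neq i}\frac{J_{ij}^{2}}{b_{i}-b_{j}},\qquad
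J_{ij}=q_{i}p_{j}-q_{j}p_{i},
\]
are in involution \cite{Mos}. Take a point where all $q_{i}$, $p_{i}$ and
$J_{ij}$, $i\neq j$, are nonzero. Then (\ref{yz}) holds, and
$P_{2}=\operatorname{diag}(q_{i}/2p_{i})$ has distinct eigenvalues. All
off-diagonal entries $q_{i}J_{ij}/(p_{j}(b_{i}-b_{j}))$ of $P_{3}$ are nonzero.
So $P_{2}$ and $P_{3}$ have no proper nonzero invariant subspace in common. By
Remark \ref{necessary} the family does not split into two or more blocks in any
coordinates independent of the parameters.

The last example concerns Theorem \ref{level}. It shows that along a singular
level the relation of being connected by a single transform is not even
transitive. Let $n=2$, $L=\{p=0\}$ and
\[
H=(p_{1}^{2}+q_{1}^{2}p_{2}^{3},\ p_{2}^{2}),\qquad
\widehat{H}=(p_{1}^{2},\ p_{2}^{2}),\qquad
\widetilde{H}=(p_{1}^{2},\ p_{2}^{2}+p_{1}^{3}).
\]
All three pairs generate the same ideal of functions. The linear families
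\[
\big(p_{1}^{2}-\alpha_{1}+q_{1}^{2}p_{2}(p_{2}^{2}-\alpha_{2}),\ p_{2}^{2}-\alpha_{2}\big),
\qquad\big(p_{1}^{2}-\alpha_{1},\ p_{2}^{2}+\alpha_{1}p_{1}-\alpha_{2}\big)
\]
connect $H$ with $\widehat{H}$ and $\widehat{H}$ with $\widetilde{H}$,
respectively. Suppose that some family $h$, linear or not, connects $H$ with
$\widetilde{H}$ near a point of $L$. From $h(x,\widetilde{H})=0$ we get
$H+\partial_{\alpha}h(x,0)\widetilde{H}=O(|p|^{4})$. The terms of degrees two
and three in $p$ determine $\partial_{\alpha}h(x,0)$ up to $O(|p|^{2})$.
Omitting terms of degree at least three in $(p,\alpha)$, we obtain
\[
h_{1}=-\alpha_{1}+p_{1}^{2}-\alpha_{2}q_{1}^{2}p_{2}+B(q,\alpha),\qquad
h_{2}=-\alpha_{2}+p_{2}^{2}+\alpha_{1}p_{1}+C(q,\alpha),
\]
where $B$ and $C$ are quadratic forms in $\alpha$. The part of degree three of
$\{h_{1},h_{2}\}=0$ says that the quadratic parts commute. For $\alpha=(1,-1)$
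this means
\[
2p_{1}C_{q_{1}}-2p_{2}(q_{1}+B_{q_{2}})+q_{1}^{2}C_{q_{2}}-B_{q_{1}}=0.
\]
Hence $C$ depends on $q_{2}$ only, $B_{q_{2}}=-q_{1}$ and
$B_{q_{1}}=q_{1}^{2}C_{q_{2}}$. Equality of the mixed derivatives of $B$ gives
$q_{1}^{2}C_{q_{2}q_{2}}=-1$, which is impossible.

\end{document}
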